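# A short proof of the joint Bernstein–von Mises theorem for the Cox model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ning and Castillo proved a joint Bernstein–von Mises theorem for linear functionals of the regression coefficient and the baseline hazard in the Cox model. We give a short, elementary proof under weaker hypotheses. It rests on the fact that the score, evaluated at a posterior draw, is affine in the hazard. No local asymptotic normality expansion, entropy bound or supremum-norm consistency is needed. The same formulas also give their Donsker theorem, their supremum-norm rate and their results for concrete priors.

## 1. Introduction

### Previous results

Kim [9] proved a joint Bernstein–von Mises (BvM) theorem in the Cox model for neutral-to-the-right priors, using conjugacy. Castillo [1] treated the regression coefficient under Gaussian priors on the log-hazard, given a contraction rate faster than $n^{-3/8}$. Castillo and van der Pas [5] treated histogram and wavelet priors in the model without covariates.

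The best result for histogram priors in the Cox model is the main theorem of Ning and Castillo [NC, Theorem 1]. It is a joint BvM theorem for $a^\top\theta$ and $\int b\lambda$, where $\theta$ is the regression coefficient and $\lambda$ the baseline hazard. Their Theorems 2–4 add a Donsker theorem, a supremum-norm rate and applications to concrete priors. Numbering refers to the arXiv version.

The only proof of the main theorem that I know is the original one. It expands the log-likelihood around the truth, in the log-hazard, at two different parameters. It must then control the difference of two remainders together with a semiparametric bias term. This takes Section 6 of [NC], the six lemmas of their Section S3, and the bracketing-entropy and wavelet lemmas on which these depend. The more recent general methods of Franssen, Nguyen and van der Vaart [7] and of Rosa [14] are applied there to other models: mixtures, white noise and density estimation.

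### What is new

1. **A short proof of the main theorem** (Section 3). It consists of a Taylor formula and one lemma. Its only external inputs are the Dvoretzky–Kiefer–Wolfowitz inequality and the continuity theorem for moment generating functions. No result of [NC] is used.
2. **Weaker hypotheses.** We need neither supremum-norm consistency nor Hölder continuity of the true hazard. With $\epsilon_n$ the contraction rate and $L$ the resolution level, [NC] assume $L=o(\sqrt n\epsilon_n)$, $L^2\epsilon_n\to0$ and $L\sqrt n\epsilon_n^2\to0$. We replace all three by $\sqrt n\epsilon_n^2\to0$.
3. **Short proofs of Theorems 2–4 of [NC]** (Sections 4 and 5). These sections are not needed for the main theorem.

The simplification has two sources. First, the score and the functional are both affine in $\lambda$, so we compare them directly and never expand in $\log\lambda-\log\lambda_0$. Second, the data enter this comparison only through three risk-set averages that do not depend on the parameter. Uniformity in the parameter is therefore automatic.

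### Borrowed ideas

The use of posterior Laplace transforms is due to Rivoirard and Rousseau [13] and Castillo and Rousseau [4]. Expanding along a least favourable path through the current parameter is familiar from Murphy and van der Vaart [11], and is used for posteriors in [7]; see also [14]. The summation over Haar levels in Section 4 follows Castillo [2] and Castillo and Nickl [3]. The localisation by concavity in Section 5 is classical for exponential families; see Portnoy [12] and Ghosal [8].

## 2. Setting and main theorem

We observe i.i.d. triples $X=(Y_i,\delta_i,Z_i)_{i\le n}$. Here $Y\in[0,1]$ is the minimum of a survival time and a censoring time, which are independent given $Z\in\mathbb R^p$. The indicator $\delta$ equals 1 if the survival time is observed. Given $Z$, the survival time has hazard $e^{\theta^\top Z}\lambda(u)$.

The parameter is $\eta=(\theta,r)$ with $r=\log\lambda$, and its true value is $\eta_0$. Expectation under $\eta_0$ is $\mathbb E_0$. The prior $\Pi$ may depend on $n$. Unmarked integrals are over $[0,1]$. The positive constants $c,C$ may change from line to line and do not depend on $n$, $\eta$ or the data.

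**Likelihood and score.** We identify a pair $h=(\vartheta,g)$ with the function $h(z,u)=\vartheta^\top z+g(u)$, for $z$ in the support of $Z$, and likewise for $\eta$. Put $\|h\|^2=|\vartheta|^2+\|g\|_2^2$ and

$$\mu_n f=\frac1n\sum_{i=1}^n\int_0^{Y_i}f(Z_i,u)\,du .$$

Up to a constant the log-likelihood is $\ell_n$ below, and $S_\eta(h)$ is the normalised score at $\eta$ in direction $h$:

$$\ell_n(\eta)=\sum_i\delta_i\,\eta(Z_i,Y_i)-n\mu_n(e^\eta),\qquad S_\eta(h)=\frac1{\sqrt n}\sum_i\delta_i\,h(Z_i,Y_i)-\sqrt n\,\mu_n(e^\eta h).$$

Write $W_n=S_{\eta_0}$.

**Information.** With $Z^{\otimes j}=1,\ Z,\ ZZ^\top$ for $j=0,1,2$, put

$$\hat M_j(u)=\frac1n\sum_iZ_i^{\otimes j}e^{\theta_0^\top Z_i}1\{Y_i\ge u\},\qquad M_j=\mathbb E_0\hat M_j,$$

$$\gamma=M_1/M_0,\qquad \tilde I=\int(M_2-\gamma\gamma^\top M_0)\lambda_0 .$$

Throughout we use the following part of the standing assumptions of [NC].

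**(M)** $Z$ is bounded, $\lambda_0$ and $M_0$ are bounded away from $0$ and $\infty$, and $\tilde I$ is positive definite.

**Functionals.** For $a\in\mathbb R^p$ and a bounded function $b$, let $\varphi_{a,b}(\eta)=a^\top\theta+\int b\lambda$. Its least favourable direction is $h_{a,b}=(\vartheta,g)$, where

$$\vartheta=\tilde I^{-1}\Big(a-\int b\gamma\lambda_0\Big),\qquad g=\frac b{M_0}-\gamma^\top\vartheta .$$

Substitution shows that

$$M_1^\top\vartheta+M_0\,g=b,\qquad \int(M_2\vartheta+M_1g)\lambda_0=a. \tag{1}$$

The efficient centring and variance are

$$\hat\varphi_{a,b}=\varphi_{a,b}(\eta_0)+\frac{W_n(h_{a,b})}{\sqrt n},\qquad \sigma^2_{a,b}=\vartheta^\top\tilde I\vartheta+\int\frac{b^2\lambda_0}{M_0}.$$

The objects $\varphi_{a,b}$, $h_{a,b}$ and $\hat\varphi_{a,b}$ are linear in $(a,b)$.

**Hypotheses on the posterior.** Let $L=L_n\ge1$. Let $\mathcal V_L$ be the space of functions constant on each of the $2^{L+1}$ dyadic cells of length $2^{-L-1}$. A bar denotes averaging over these cells, which is the orthogonal projection onto $\mathcal V_L$. For $h=(\vartheta,g)$ put $\bar h=(\vartheta,\bar g)$.

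**(P)** $\sqrt n\epsilon_n\to\infty$, $\sqrt n\epsilon_n^2\to0$, and $\Pi(A_n\mid X)\to1$ in probability for some measurable sets
$$A_n\subset\{\eta:\ |\theta-\theta_0|\le\epsilon_n,\ \|\lambda-\lambda_0\|_1\le\epsilon_n\}.$$

**(B)** $\sqrt n\,\epsilon_n\|f-\bar f\|_\infty\to0$ for $f=b/M_0$ and for $f=M_1/M_0$.

**(C1)** For all $t,s\in\mathbb R$, $J_n(\bar h_{ta,sb})\to1$ in probability, where
$$J_n(h)=\int_{A_n}e^{\ell_n(\eta-h/\sqrt n)-\ell_n(\eta)}\,d\Pi(\eta\mid X).$$

We say that a posterior law *converges* to a limit if their bounded Lipschitz distance tends to zero in probability.

> **Theorem 1.** Assume (M), (P), (B) and (C1). Then the posterior law of
> $$\sqrt n\Big(a^\top\theta-\hat\varphi_{a,0},\ \int b\lambda-\hat\varphi_{0,b}\Big)$$
> converges to the law of $\big(a^\top V,\ \Upsilon-V^\top\!\int b\gamma\lambda_0\big)$, where $V\sim N(0,\tilde I^{-1})$ and $\Upsilon\sim N(0,\int b^2\lambda_0/M_0)$ are independent.

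**This contains [NC, Theorem 1].** The centring and the limit are the same. Their local path is $\eta-\bar h_{ta,sb}/\sqrt n$ and their ratio of integrals is $J_n$, so (C1) is the same. Their (P) implies ours.

Their (B) is the condition on $b/M_0$, stated "for any fixed $b\in L^\infty[0,1]$". We have listed the two cases that are used. The second enters their proof (Section 6.2, item 2) as "the assumption $\sqrt n\epsilon_n2^{-L_n}=o(1)$". That assumption implies our second case, because $\gamma$ is Lipschitz in their setting. It follows from (P) whenever $2^L\ge cn^{1/4}$. The remark after the proof shows that the second case cannot be omitted in general.

## 3. Proof of Theorem 1

### Step 1. Two bounds on the data

Let $\Delta_n=\max_j\|\hat M_j-M_j\|_\infty$. For bounded $h$,

$$\Delta_n=O_P(n^{-1/2}),\qquad \mathbb E_0W_n(h)^2\le C\|h\|^2. \tag{2}$$

The Dvoretzky–Kiefer–Wolfowitz inequality [10] says that an empirical distribution function satisfies $\mathbb P(\sqrt n\|F_n-F\|_\infty>x)\le2e^{-2x^2}$. Hence $\mathbb E\|F_n-F\|_\infty\le2/\sqrt n$. For a weight $0\le w(Z)\le C$ and $u\in[0,1]$,

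$$w(Z)1\{Y\ge u\}=\int_0^C1\{Y^x\ge u\}\,dx,$$

where $Y^x=Y$ if $w(Z)>x$ and $Y^x=-1$ otherwise. Apply the inequality to $Y^x$ and integrate over $x$. Splitting the entries of $Z^{\otimes j}e^{\theta_0^\top Z}$ into positive and negative parts gives the first bound.

By the definition of the hazard, $\mathbb E_0[\delta f(Z,Y)]=\mathbb E_0\mu_n(e^{\eta_0}f)$ for bounded $f$. Taking $f=h$ shows that the summands of $W_n(h)$ are centred. Taking $f=h^2$, and using Cauchy–Schwarz on the integral term, gives the second bound.

### Step 2. Taylor's formula at $\eta$

By the definitions of $\ell_n$ and $S_\eta$,

$$\ell_n(\eta-h/\sqrt n)-\ell_n(\eta)=-S_\eta(h)-n\mu_n\big\{e^\eta\big(e^{-h/\sqrt n}-1+h/\sqrt n\big)\big\}.$$

Since $e^{-x}-1+x$ lies between $\frac12x^2e^{-|x|}$ and $\frac12x^2e^{|x|}$, it follows that

$$\ell_n(\eta-h/\sqrt n)-\ell_n(\eta)=-S_\eta(h)-\tfrac12e^{\omega}\mu_n(e^\eta h^2)\quad\text{for some }|\omega|\le\|h\|_\infty/\sqrt n. \tag{3}$$

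At the truth, $\mu_n(e^{\eta_0}h^2)=\int(\vartheta^\top\hat M_2\vartheta+2g\,\vartheta^\top\hat M_1+g^2\hat M_0)\lambda_0$. Replacing $\hat M_j$ by $M_j$ and completing the square gives

$$\mu_n(e^{\eta_0}h^2)=\vartheta^\top\tilde I\vartheta+\int(g+\gamma^\top\vartheta)^2M_0\lambda_0+O(\Delta_n\|h\|^2). \tag{4}$$

### Step 3. The score reproduces the functional

Put $D_\eta(u)=|\lambda(u)-\lambda_0(u)|+|\theta-\theta_0|$.

> **Lemma.** Let $h=h_{a,b}=(\vartheta,g)$ and $|\theta-\theta_0|\le1$. Then
> $$\sqrt n\,\{\varphi_{a,b}(\eta)-\varphi_{a,b}(\eta_0)\}=W_n(\bar h)-S_\eta(\bar h)+R,$$
> where, with $C$ independent of $a$ and $b$,
> $$|R|\le C\sqrt n\int D_\eta\,\Big\{(|\theta-\theta_0|+\Delta_n)(|\vartheta|+|\bar g|)+|g-\bar g|\Big\}.$$

*Proof.* We have $W_n(\bar h)-S_\eta(\bar h)=\sqrt n\,\mu_n\{(e^\eta-e^{\eta_0})\bar h\}$. With $x=(\theta-\theta_0)^\top z$,

$$e^\eta-e^{\eta_0}=e^{\theta_0^\top z}\big\{(\lambda-\lambda_0)+\lambda_0x+(\lambda-\lambda_0)(e^x-1)+\lambda_0(e^x-1-x)\big\}. \tag{5}$$

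The last two terms are bounded by $C|\theta-\theta_0|D_\eta$, and $|\bar h|\le C(|\vartheta|+|\bar g|)$. So their contribution is within the stated bound. The first two terms contribute exactly $\sqrt n$ times

$$\int(\lambda-\lambda_0)(\hat M_1^\top\vartheta+\hat M_0\,\bar g)+(\theta-\theta_0)^\top\int(\hat M_2\vartheta+\hat M_1\bar g)\lambda_0 .$$

Replacing $\hat M_j$ by $M_j$ changes this by at most $C\Delta_n\int D_\eta(|\vartheta|+|\bar g|)$. Then replacing $\bar g$ by $g$ changes it by at most $C\int D_\eta|g-\bar g|$. By (1), what remains is $\int b(\lambda-\lambda_0)+a^\top(\theta-\theta_0)$. ∎

### Step 4. Conclusion

Fix $t,s$, and let $h=(\vartheta,g)$, $\varphi$, $\hat\varphi$ and $\sigma^2$ correspond to the pair $(ta,sb)$. Averaging does not increase the supremum norm, so $\|\bar h\|_\infty\le C$. By (B), $\sqrt n\epsilon_n\|g-\bar g\|_\infty\to0$, and in particular $\|g-\bar g\|_\infty\to0$.

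On $A_n$ we have $\int D_\eta\le2\epsilon_n$. The following estimates therefore hold uniformly on $A_n$.

- By the Lemma, (2), (P) and (B), $|R|\le C\sqrt n\,\epsilon_n(\epsilon_n+\Delta_n+\|g-\bar g\|_\infty)=o_P(1)$.
- By (2), $W_n(\bar h)=W_n(h)+o_P(1)$.
- By (5), $|e^\eta-e^{\eta_0}|\le CD_\eta$. With (4), this gives $\mu_n(e^\eta\bar h^2)=\mu_n(e^{\eta_0}h^2)+o(1)=\sigma^2+o_P(1)$.

Substituting into (3), we obtain, uniformly on $A_n$,

$$\ell_n(\eta-\bar h/\sqrt n)-\ell_n(\eta)=\sqrt n\,\{\varphi(\eta)-\hat\varphi\}-\sigma^2/2+o_P(1).$$

Let $E_n$ denote expectation under the posterior conditioned on $A_n$. Exponentiate the last display and apply $E_n$. By (C1) and (P),

$$E_n\,e^{\sqrt n\{\varphi(\eta)-\hat\varphi\}}=e^{\sigma^2/2+o_P(1)}\,\frac{J_n(\bar h)}{\Pi(A_n\mid X)}\ \longrightarrow\ e^{\sigma^2/2}\quad\text{in probability.} \tag{6}$$

The left side is the moment generating function at $(t,s)$ of the vector in Theorem 1. The limit is that of the stated Gaussian vector, because $\sigma^2$ is the variance of $(ta-s\int b\gamma\lambda_0)^\top V+s\Upsilon$.

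Every subsequence has a further subsequence along which, almost surely, (6) holds at all rational $(t,s)$. By convexity it then holds at all $(t,s)$. Pointwise convergence of moment generating functions to that of a Gaussian law implies weak convergence ([6] and the Cramér–Wold device). So the conditioned posterior law converges. Conditioning changes the posterior by at most $\Pi(A_n^c\mid X)=o_P(1)$ in total variation. This proves Theorem 1. ∎

**Remark (the second case of (B) is needed).** Take $p=1$, $\theta_0=1$, $\lambda_0\equiv1$ and censoring independent of $Z$. Then $\gamma$ is strictly decreasing, since its derivative is minus a covariance of $Z$ and $e^Z$. Take $a=1$, $b=0$, $L_n\equiv1$, $\epsilon_n=n^{-1/3}$, and a prior density on $\mathbb R\times\mathcal V_1$ that is continuous and positive at $\eta_0$.

This is a regular parametric model. The classical BvM theorem gives (P), a change of variables gives (C1), and the first case of (B) is trivial. But the limiting posterior variance of $\sqrt n\,\theta$ is the inverse of $\tilde I+\min_{g\in\mathcal V_1}\int(g+\gamma)^2M_0$, which is strictly less than $\tilde I^{-1}$.

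## 4. The supremum-norm rate and the Donsker theorem

Let $\psi_{lk}$, for $l\ge0$ and $0\le k<2^l$, be the Haar functions. Together with the constant function, those with $l\le L$ form an orthonormal basis of $\mathcal V_L$. Write $h_{lk}=h_{0,\psi_{lk}}$ and $\kappa_n=\epsilon_n+2^{-L}$. We use two further conditions.

**(D)** The censoring time has a bounded conditional density on $[0,1)$. The prior is supported on $\mathbb R^p\times\mathcal V_L$, and $\|\lambda\|_\infty\le C$ on $A_n$. Moreover $L2^L=O(n)$ and $L\sqrt n\,\epsilon_n\kappa_n\to0$.

**(C2)** With probability tending to one, $J_n(s\bar h_{lk})\le e^{C(1+s^2)}$ for all $l\le L$, all $k$ and all $|s|\le\log n$.

Both follow from the hypotheses of Theorems 2 and 3 of [NC]. Those include (C2), $L\sqrt n\epsilon_n^2\to0$ and $L^{5/2}\sqrt n\epsilon_n2^{-L}\to0$. They also include $\|\lambda-\lambda_0\|_\infty\le\zeta_n$ on $A_n$, where $\zeta_n=2^{L/2}\epsilon_n+2^{-\beta L}=o(L^{-2})$ and $\beta$ is the Hölder exponent of $r_0$. This gives both the bound on $\lambda$ and $L2^L=o(n)$.

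Define the centrings $T^\theta\in\mathbb R^p$ and $T^\lambda\in\mathcal V_L$, which are those of [NC], by

$$a^\top T^\theta+\int b\,T^\lambda=\hat\varphi_{a,b}\qquad(a\in\mathbb R^p,\ b\in\mathcal V_L).$$

With $\mathbb B$ a standard Brownian motion independent of $V$, put

$$G_n(t)=\sqrt n\int_0^t(\lambda-T^\lambda),\qquad G(t)=\mathbb B\Big(\int_0^t\frac{\lambda_0}{M_0}\Big)-V^\top\int_0^t\gamma\lambda_0 .$$

> **Theorem 2.** Assume (M), (P), (D) and (C2).
>
> (i) Let $\xi_n=\sqrt{L2^L/n}+\|\lambda_0-\bar\lambda_0\|_\infty+\epsilon_n$. For every fixed $z$ and every $\tau_n\to\infty$,
> $$\Pi\big(\|e^{\theta^\top z}\lambda-e^{\theta_0^\top z}\lambda_0\|_\infty>\tau_n\xi_n\mid X\big)\to0\quad\text{in probability.}$$
>
> (ii) Suppose also that (C1) holds for every $a$ and every $b\in\bigcup_m\mathcal V_m$. Then the posterior law of $(\sqrt n(\theta-T^\theta),G_n)$ converges in $\mathbb R^p\times C[0,1]$ to the law of $(V,G)$.

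If $\lambda_0$ is $\beta$-Hölder with $\beta\le1$, then $\|\lambda_0-\bar\lambda_0\|_\infty\le C2^{-\beta L}$. So (i) contains Theorem 3 of [NC], and (ii) contains their Theorem 2.

*Proof.* We work on the event where $\Delta_n\le\epsilon_n$, $\Pi(A_n\mid X)\ge1/2$ and the bounds in (C2) hold. Its probability tends to one. By (P) and (D), $L\kappa_n\to0$, and hence $L\to\infty$.

**Bounds for one coefficient.** The law of $Y$ has a bounded density on $[0,1)$, so $M_0$, $M_1$, $1/M_0$ and $\gamma$ are Lipschitz. Let $l\le L$, $h_{lk}=(\vartheta,g)$ and $w=|\psi_{lk}|+2^{-l/2}$. We have $|\vartheta|\le C\|\psi_{lk}\|_1=C2^{-l/2}$, and $\psi_{lk}$ is constant on each cell. Therefore, pointwise,

$$|\vartheta|+|\bar g|\le Cw,\qquad |g-\bar g|\le C2^{-L}w. \tag{7}$$

Also $\|w\|_1\le2^{1-l/2}$, $\|w\|_2\le2$ and $\|w\|_\infty\le2^{1+l/2}$. On $A_n$ the Lemma gives

$$\sqrt n\int(\lambda-\lambda_0)\psi_{lk}=W_n(\bar h_{lk})-S_\eta(\bar h_{lk})+R_{lk}, \tag{8}$$

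$$|R_{lk}|\le C\sqrt n\,\kappa_n\int D_\eta w\le C\sqrt n\,\kappa_n\min\big\{2^{-l/2}\|D_\eta\|_\infty,\ 2^{l/2}\epsilon_n\big\}. \tag{9}$$

**Maxima of the scores.** Let $s=\pm\sqrt{l+1}$, so that $|s|\le\log n$ for large $n$. By (7) and (D), $\|s\bar h_{lk}\|_\infty\le C\sqrt n$, and $\mu_n(e^\eta\bar h_{lk}^2)\le C$ for $\eta\in A_n\cup\{\eta_0\}$. For such $\eta$ and any data, (3) gives

$$e^{-sS_\eta(\bar h_{lk})}\le e^{Cs^2}\,e^{\ell_n(\eta-s\bar h_{lk}/\sqrt n)-\ell_n(\eta)}.$$

By (C2), the $E_n$-expectation of the left side is at most $e^{Cs^2}$. At $\eta=\eta_0$ its $\mathbb E_0$-expectation obeys the same bound, because a likelihood ratio has mean at most one.

For any variables $U_k$, Jensen's inequality gives $E\max_k|U_k|\le|s|^{-1}\log\sum_kE(e^{sU_k}+e^{-sU_k})$. Hence

$$E_n\max_k|S_\eta(\bar h_{lk})|\le C\sqrt{l+1},\qquad \mathbb E_0\max_k|W_n(\bar h_{lk})|\le C\sqrt{l+1}. \tag{10}$$

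**Part (i).** Expand $\lambda-\bar\lambda_0\in\mathcal V_L$ in the Haar basis. Its constant term is at most $\epsilon_n$ in absolute value. By (8) and the first bound in (9),

$$\|D_\eta\|_\infty\le2\epsilon_n+\|\lambda_0-\bar\lambda_0\|_\infty+\sum_{l\le L}\frac{2^{l/2}}{\sqrt n}\max_k\big(|W_n(\bar h_{lk})|+|S_\eta(\bar h_{lk})|\big)+CL\kappa_n\|D_\eta\|_\infty .$$

Since $L\kappa_n\to0$, the last term can be absorbed into the left side. Then (10) gives $E_n\|D_\eta\|_\infty=O_P(\xi_n)$. For fixed $z$, the norm in (i) is at most $C\|D_\eta\|_\infty$ on $A_n$. Markov's inequality finishes the proof.

**Part (ii).** Fix $m$, and let $\mathcal I_m$ denote linear interpolation on the grid of mesh $2^{-m-1}$. The Lipschitz bounds and (D) show that (B) holds for every $b\in\mathcal V_m$. Thus (6) holds for every linear combination of the coordinates of $\sqrt n(\theta-T^\theta)$ and the grid values of $G_n$. The variance $\sigma^2_{a,b}$ is that of $a^\top V+\int b\,dG$. As in Step 4, the posterior law of $(\sqrt n(\theta-T^\theta),\mathcal I_mG_n)$ converges to that of $(V,\mathcal I_mG)$.

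By (8) and the definition of $T^\lambda$,

$$G_n-\mathcal I_mG_n=\sum_{m<l\le L}\sum_k\big\{-S_\eta(\bar h_{lk})+R_{lk}+W_n(\bar h_{lk}-h_{lk})\big\}\int_0^{\cdot}\psi_{lk}.$$

For fixed $l$, the functions $\int_0^\cdot\psi_{lk}$ are nonzero on disjoint intervals and are bounded by $2^{-l/2}$. By (2) and (7),

$$\mathbb E_0\max_k|W_n(\bar h_{lk}-h_{lk})|\le\Big(\sum_k\mathbb E_0W_n(\bar h_{lk}-h_{lk})^2\Big)^{1/2}\le C2^{l/2-L}.$$

Together with (10) and the second bound in (9), this yields

$$E_n\|G_n-\mathcal I_mG_n\|_\infty\le C\sum_{l>m}2^{-l/2}\sqrt{l+1}+CL\sqrt n\,\epsilon_n\kappa_n+O_P(L2^{-L}).$$

The last two terms vanish as $n\to\infty$, and the first vanishes as $m\to\infty$. Also $\mathcal I_mG\to G$ uniformly almost surely, because $G$ has continuous paths. The triangle inequality for the bounded Lipschitz distance gives (ii). ∎

## 5. Concrete priors

Let $K=2^{L+1}$, and identify $r\in\mathcal V_L$ with its vector of heights $(r_1,\dots,r_K)$. Consider priors of the following form.

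**(F)** $\theta$ and $r$ are independent. The density of $\theta$ is fixed, and is continuous and positive at $\theta_0$. The density of $r$ is $e^{-F}$. For every $q$ there is a constant $C_q$ such that, on $[-q,q]^K$,
$$F(r)\le C_qK\log n,\qquad |F(r)-F(\tilde r)|\le C_q\sum_k|r_k-\tilde r_k|.$$

For $K\le n$, this covers the examples of [NC]. Their uniform and truncated Subbotin densities for $\theta$ clearly qualify. For their priors on the hazard, $F$ is as follows, up to an additive constant of order $O(K\log K)$.

- *Independent Gamma heights:* $F=\sum_k(\beta_0e^{r_k}-\alpha_0r_k)$.
- *Dependent Gamma heights:* $F=\beta_0e^{r_1}-\alpha_0r_1+\alpha\sum_{k\ge2}(e^{r_k-r_{k-1}}-r_k+r_{k-1})$.
- *Gaussian or Laplace Haar coefficients:* $F=\sum v\big(\sigma_l^{-1}\int r\psi_{lk}\big)$, summed over the basis of $\mathcal V_L$. Here $v(x)=x^2/2$ or $|x|$, and $\sigma_l=1$ or $2^{-l/2}$.

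In the first two cases (F) is immediate. In the third, the arguments of $v$ are bounded by $q$. Changing one height by $x$ changes one argument on each level $l$ by at most $2^l|x|/K$, and the argument for the constant function by at most $|x|/K$. These changes sum to at most $|x|$, so (F) holds.

> **Theorem 3** (Theorem 4 of [NC]). Assume (M), (F) and a bounded conditional censoring density on $[0,1)$. Let $r_0$ be $\beta$-Hölder with $1/2<\beta\le1$, and let
> $$K\asymp(n/\log n)^{1/(2\beta+1)},\qquad \nu_n=(\log n/n)^{\beta/(2\beta+1)}.$$
> Take $\epsilon_n$ to be a sufficiently large multiple of $\nu_n$. Then (P), (D) and (C2) hold. Condition (C1) holds for every $a$ and every bounded $b$, and (B) holds whenever $b$ is Hölder of order greater than $1/2$. Hence Theorems 1 and 2 apply, with $\xi_n\asymp\nu_n$.

*Proof.* We have $K^{-\beta}\asymp\nu_n$ and $K\log n\asymp n\nu_n^2$. The quantities $\sqrt K\nu_n$, $K/\sqrt n$ and $\sqrt n\nu_n^2$ tend to zero polynomially. Let $\mathcal H=\mathbb R^p\times\mathcal V_L$. On this space $\|h\|_\infty\le C\sqrt K\|h\|$. Also $\|\bar\eta_0-\eta_0\|_\infty\le C\nu_n$.

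**Contraction.** Summing (2) over an orthonormal basis of $\mathcal H$ gives

$$\mathbb E_0\sup_{h\in\mathcal H,\ \|h\|\le1}W_n(h)^2\le C(p+K)=o(n\nu_n^2).$$

Moreover $|S_{\bar\eta_0}(h)-W_n(h)|\le C\sqrt n\,\nu_n\|h\|$. By (4) and (M), with probability tending to one, $\mu_n(e^{\bar\eta_0}h^2)\asymp\|h\|^2$ uniformly on $\mathcal H$.

Apply (3) at $\bar\eta_0$ in direction $-\sqrt n\,h$. With probability tending to one, for all $h\in\mathcal H$ with $\|h\|\le K^{-1/2}$,

$$-Cn(\nu_n\|h\|+\|h\|^2)\le\ell_n(\bar\eta_0+h)-\ell_n(\bar\eta_0)\le n(C\nu_n\|h\|-c\|h\|^2). \tag{11}$$

For a large constant $\rho$, the upper bound is at most $-c\rho^2n\nu_n^2/2$ on the sphere $\|h\|=\rho\nu_n$. Since $\ell_n$ is concave, the log-likelihood ratio obeys this bound everywhere outside the sphere too.

On the set $\{|\theta-\theta_0|\le\nu_n,\ \|r-\bar r_0\|_\infty\le\nu_n\}$, the lower bound in (11) is at least $-Cn\nu_n^2$. By (F), this set has prior mass at least $c\,\nu_n^{p+K}e^{-CK\log n}\ge e^{-Cn\nu_n^2}$.

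Let $B_n=\{\eta\in\mathcal H:\|\eta-\bar\eta_0\|\le\rho\nu_n\}$. For $\rho$ large enough, with probability tending to one,

$$\Pi(B_n^c\mid X)\le e^{(C-c\rho^2/2)n\nu_n^2}\to0 .$$

On the concentric ball of radius $2\rho\nu_n$ we have $\|r-r_0\|_\infty\le C\sqrt K\nu_n\to0$, and therefore $|\lambda-\lambda_0|\le C|r-r_0|$. If $\epsilon_n$ is a large multiple of $\nu_n$, that ball is contained in the set used in [NC],

$$A_n=\{\eta\in\mathcal H:\ |\theta-\theta_0|\le\epsilon_n,\ \|\lambda-\lambda_0\|_1\le\epsilon_n,\ \|\lambda-\lambda_0\|_\infty\le\zeta_n\},$$

where $\zeta_n=2^{L/2}\epsilon_n+2^{-\beta L}\to0$. This proves (P).

Since $\sqrt n\epsilon_n\asymp\sqrt{K\log n}$, the quantity $\sqrt n\epsilon_nK^{-\mu}$ tends to zero polynomially for every $\mu>1/2$. This gives (B) and, with the rates noted at the start, (D).

**Change of variables.** Let $\pi$ be the prior density on $\mathcal H$, and let $h=(\vartheta,g)\in\mathcal H$ satisfy $\|h\|\le(\log n)^2$. For large $n$ this includes all the directions in (C1) and (C2). By translation invariance of Lebesgue measure,

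$$J_n(h)=\int_{A_n-h/\sqrt n}\frac{\pi(\eta+h/\sqrt n)}{\pi(\eta)}\,d\Pi(\eta\mid X).$$

On $A_n$, the heights of $r$ are uniformly bounded and $\theta\to\theta_0$ uniformly. The shift satisfies $|\vartheta|/\sqrt n\to0$ and $\sum_k|g_k|/\sqrt n\le K\|h\|/\sqrt n\to0$. By (F), the density ratio therefore tends to one uniformly.

The domain of integration contains $B_n$, because $\|h\|/\sqrt n=o(\nu_n)$. So $J_n(h)\to1$ in probability, uniformly over these $h$. This proves (C1) and (C2). ∎
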